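\documentclass[letterpaper,11pt]{article}
\usepackage{fullpage}
\usepackage[numbers]{natbib}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[colorlinks,allcolors=magenta]{hyperref}
\usepackage[nameinlink]{cleveref}

\renewcommand{\paragraph}[1]{\medskip\noindent\textbf{#1}~}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\opnor}{nor}
\DeclareMathOperator{\opneg}{neg}
\DeclareMathOperator{\opamp}{amp}
\DeclareMathOperator{\near}{near}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}\allowdisplaybreaks
\title{The Fractional Core in Clustering: Hardness and a Sharp Threshold}
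\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The core is the standard notion of proportional fairness in clustering. It asks that no group large enough to deserve a center can name one that all of its members find much closer. Cookson, Deltl, and Oh recently proved that the $2$-core is nonempty whenever every agent is a feasible center, and this factor is optimal. Their proof obtains a \emph{fractional} clustering in the exact core from Scarf's theorem and then rounds it. The rounding is efficient, and they left open whether the fractional clustering can be computed in polynomial time.

We show that computing it is PPAD-complete. The problem stays hard for every approximation factor below $2^{1/3}$ when agents are feasible centers, and below $3^{1/3}$ in general. When agent--center distances lie in $[1,\Delta]$ with $1<\Delta\le 3$, we determine the threshold exactly: the factor $\Delta^{1/3}$ is achievable in polynomial time, and every smaller factor is PPAD-hard. Finally, we show that doubling the budget makes the exact problem tractable in every metric. When agents are feasible centers, this gives a polynomial-time algorithm that reaches the $2$-core with twice as many centers.
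\end{abstract}

\section{Introduction}

Where should a city build its schools, and which few members of a population should speak for the rest? In each case, a small number of centers must serve many individuals, and each individual wants a center nearby. Classical clustering objectives, such as $k$-means, can leave a large and cohesive group with no center close to it. Work in computational social choice therefore treats clustering as a problem of proportional representation.

The \emph{core}, brought to clustering by \citet{CFLM19}, is the leading criterion of this kind. A set $N$ of $n$ agents and a set $C$ of feasible centers lie in a metric space, and $k$ centers are to be opened. A clustering is in the $\alpha$-core if there is no group of $n/k$ agents who could all shorten their distance by a factor of more than $\alpha$ by moving to one common center. Two general methods for obtaining such a clustering are known.
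\begin{enumerate}
    \item The Greedy Capture algorithm~\cite{CFLM19} runs in polynomial time and achieves $\alpha=1+\sqrt2\approx2.414$.
    \item When $N\subseteq C$, \citet{CDO26b} achieve the optimal factor $\alpha=2$. They allow centers to be opened fractionally, and let the loss of an agent be the smallest radius within which she finds one unit of mass. They prove that the exact core of this relaxation is nonempty, and they round a point of it at the cost of a factor of $2$.
\end{enumerate}

The second method has only one step that is not known to be efficient: the fractional clustering comes from Scarf's theorem~\cite{Scarf67}. \emph{Can it be computed in polynomial time?} \citet{CDO26b} close their paper with this question. A positive answer would give an efficient algorithm with the optimal guarantee. Even a $1.2$-approximation of the fractional core would improve on Greedy Capture.

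The computational version of Scarf's theorem is PPAD-complete in general~\cite{KPRST13}, but this does not answer the question. Hard problems such as stable fractional hypergraph matching impose a capacity on every vertex, and these capacities are what allow one variable to push another down. A fractional clustering is subject to a single global budget, and adding mass never creates a blocking group. Moreover, preferences come from a metric, and mass can be placed directly on an agent.

\subsection{Our Contributions}

In \Cref{sec:fixed}, we give an explicit piecewise-linear map whose fixed points lie in the fractional core. This places the problem in PPAD (\Cref{thm:fixed}).

In \Cref{sec:hard}, we prove our main result: the problem is PPAD-hard (\Cref{thm:hard}). Hardness holds for every approximation factor $\alpha<2^{1/3}\approx1.26$ when $N\subseteq C$, and for every $\alpha<3^{1/3}\approx1.44$ in general. It persists if the budget may be exceeded by $n^{1-\gamma}$ for a fixed $\gamma>0$. It also holds when the feasible centers are exactly the agents' locations (\Cref{cor:NC}).

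In \Cref{sec:computation}, we give two algorithms. The first finds a point of the exact fractional core when each agent has at most three distinct distances to the centers (\Cref{thm:three}), whereas four distances suffice for hardness. It follows that for distances in $[1,\Delta]$ with $1<\Delta\le3$, the approximation threshold is exactly $\Delta^{1/3}$ (\Cref{cor:threshold}). The second algorithm works in every metric and finds an exactly stable fractional clustering with twice the budget (\Cref{thm:lp}).

\subsection{Summary of Significance and Implications}

\Cref{app:significance} compares our results and techniques with earlier work. The main implications are as follows.
\begin{enumerate}
    \item Unless PPAD problems can be solved in polynomial time, the question of \citet{CDO26b} has a negative answer.
    \item Approximation does not rescue the two-step method. Rounding an $\alpha$-approximate fractional solution guarantees the factor $2\alpha$. This improves on Greedy Capture only if $\alpha<(1+\sqrt2)/2\approx1.207$, and our hardness result covers this entire range.
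    \item Additional budget does rescue it. When $N\subseteq C$, the factor $2$ can be reached in polynomial time with $2k$ centers, or with $k$ centers if only groups of more than $2n/(k+1)$ agents may deviate (\Cref{cor:integral}).
\end{enumerate}
Our hardness result concerns the fractional core. We do not determine whether an integral clustering in the $2$-core, with exactly the usual budget and quota, can be found efficiently by some other method.

\section{Model}

Write $[t]=\{1,\ldots,t\}$ and $p^+=\max(p,0)$. For a vector $x$ and a set $A$ of coordinates, write $x(A)=\sum_{y\in A}x_y$. An instance consists of a set of agents $N=[n]$, a finite nonempty set of centers $C$, a rational pseudometric $d$ on $N\cup C$, and a \emph{quota} $q\in[n]$. The quota is the number of agents that deserve one center. Let $B(i,r)=\{y\in C: d(i,y)\le r\}$.

\textbf{Quotas.} If $k$ centers are to be opened, the usual choices are the Hare quota $q=\lceil n/k\rceil$ and the Droop quota $q=\lfloor n/(k+1)\rfloor+1$. Both satisfy $n/q<k+1$, so a set of at most $n/q$ centers has size at most $k$. Our algorithms work for every $q$, and the two quotas coincide on the instances of \Cref{thm:hard}.

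\subsection{Fairness}

We begin with the criterion for ordinary, integral clusterings.

\begin{definition}[Core]
For $\alpha\ge1$, a nonempty set $X\subseteq C$ is in the \emph{$\alpha$-core} if, for every $y\in C$, fewer than $q$ agents $i$ satisfy $\alpha\cdot d(i,y)<\min_{y'\in X}d(i,y')$.
\end{definition}

A \emph{fractional clustering} is a vector $x\in\R_{\ge0}^C$. The loss of agent $i$ under $x$ is
\[
R_i(x)=\min\{r\ge0: x(B(i,r))\ge1\},
\]
and $R_i(x)=\infty$ if $x(C)<1$. A finite loss always equals the distance from $i$ to some center.

\begin{definition}[Fractional Core]\label{def:frac}
A fractional clustering $x$ is \emph{$\alpha$-stable} if, for every $y\in C$, fewer than $q$ agents $i$ satisfy $\alpha\cdot d(i,y)<R_i(x)$. It is in the \emph{fractional $\alpha$-core} if it is $\alpha$-stable and $x(C)\le n/q$. We omit $\alpha$ when $\alpha=1$.
\end{definition}

One can also let a group of any size deviate to a fractional clustering of proportional mass. The next proposition shows that this leads to the same notion.

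\begin{proposition}\label{prop:equiv}
A fractional clustering $x$ is stable if and only if there are no nonempty $S\subseteq N$ and $z\in\R_{\ge0}^C$ with $z(C)\le|S|/q$ such that $R_i(z)<R_i(x)$ for all $i\in S$.
\end{proposition}
\begin{proof}
If $q$ agents satisfy $d(i,y)<R_i(x)$, let $S$ consist of them and let $z$ be one unit of mass on $y$.

Conversely, suppose that $x$ is stable and that such $S$ and $z$ exist. For each $i\in S$, the centers $y$ with $d(i,y)<R_i(x)$ carry at least one unit of $z$. Summing over $i\in S$ gives
\[
|S|\le\sum_{y\in C}z_y\cdot\big|\{i\in S:d(i,y)<R_i(x)\}\big|\le\frac{|S|}{q}\,(q-1),
\]
which is a contradiction.
\end{proof}

\begin{remark}
\citet{CDO26b} use the Droop quota and the formulation in \Cref{prop:equiv}, with all masses multiplied by $q/n$. Up to this scaling, the vector whose complexity they ask about is a point of the fractional core. They also allow weighted agents, and our hardness results apply to that more general model as well.
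\end{remark}

\subsection{Agents as Feasible Centers}

We write $N\subseteq C$ if there is a center at the location of every agent. In this case, fractional clusterings can be rounded. The following argument is due to \citet{CDO26b}, who give it for $\alpha=1$. We repeat it to track the dependence on $\alpha$ and on the budget.

\begin{proposition}\label{prop:round}
Suppose $N\subseteq C$. Given an $\alpha$-stable $x$, one can compute in polynomial time a set $X$ in the $2\alpha$-core with $|X|\le x(C)$.
\end{proposition}
\begin{proof}
Since $q\le n$, stability implies $x(C)\ge1$, so all losses are finite. Let $B_i=B(i,R_i(x))$. Scan the agents in nondecreasing order of $R_i(x)$, and select $i$ if $B_i$ is disjoint from the balls of all previously selected agents. Open a center at each selected agent. The selected balls are disjoint and each has mass at least $1$, so $|X|\le x(C)$.

The ball of every agent $i$ meets the ball of a selected agent $j$ with $R_j(x)\le R_i(x)$. Hence $i$ is within distance $2R_i(x)$ of $X$. If $2\alpha\, d(i,y)$ is less than the distance from $i$ to $X$, then $\alpha\, d(i,y)<R_i(x)$. For each $y$, this holds for fewer than $q$ agents.
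\end{proof}

\section{A Fixed-Point Description of the Fractional Core}\label{sec:fixed}

For each agent $i$, fix a strict order $\succ_i$ on $C$ that ranks closer centers first and breaks ties arbitrarily. Think of agent $i$ as collecting one unit of mass in this order. When she reaches center $y$, her remaining demand is
\[
r_{iy}(x)=\Big(1-\sum_{y'\succ_i y}x_{y'}\Big)^+ .
\]
We open each center to the largest extent that $q$ agents still demand. That is, we define $F:[0,1]^C\to[0,1]^C$ by letting $F(x)_y$ be the $q$-th largest of the numbers $r_{1y}(x),\ldots,r_{ny}(x)$.

\begin{theorem}\label{thm:fixed}
Every fixed point of $F$ is in the fractional core. Computing a point of the fractional core is in PPAD.
\end{theorem}
\begin{proof}
Let $F(x)=x$.

\emph{Stability.} Suppose $d(i,y)<R_i(x)$. The ball $B(i,d(i,y))$ then has mass less than $1$. It contains $y$ and every $y'\succ_i y$, so $r_{iy}(x)>x_y$. Since $x_y$ is the $q$-th largest remaining demand at $y$, at most $q-1$ agents have this property.

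\emph{Budget.} Say that agent $i$ \emph{pays for} $y$ if $r_{iy}(x)\ge x_y>0$. At least $q$ agents pay for each center of positive mass. If $y$ is the last center in $\succ_i$ that $i$ pays for, then $x_y+\sum_{y'\succ_i y}x_{y'}\le1$. Hence the centers that $i$ pays for have total mass at most $1$. Double counting gives $q\cdot x(C)\le n$.

\emph{Membership.} \citet{EY10} prove that Linear-FIXP equals PPAD. In particular, it is in PPAD to compute an exact rational fixed point of a map from $[0,1]^m$ to itself that is given by a circuit over $\{+,-,\max,\min\}$ with rational constants. The $q$-th largest of $n$ numbers can be computed by a sorting network with $O(n^2)$ gates of type $\max$ and $\min$. Thus $F$ has such a circuit of polynomial size.
\end{proof}

\begin{example}
Take three agents, three centers, and $q=2$. Agent $i$ is at distances $1$, $2$, and $4$ from $y_i$, $y_{i+1}$, and $y_{i+2}$, with indices modulo $3$. No single center is in the $\alpha$-core for any $\alpha<2$~\cite{CDO26a}. At $x=(\frac12,\frac12,\frac12)$, the remaining demands at each center are $1$, $\frac12$, and $0$. Hence $x$ is a fixed point of $F$, and it uses exactly the budget $n/q=\frac32$.
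\end{example}

\section{Hardness of the Fractional Core}\label{sec:hard}

We now show that the use of a fixed-point theorem reflects the true complexity of the problem.

\begin{theorem}\label{thm:hard}
Fix $\gamma\in(0,1]$, a rational $a>1$ with $a^3\le3$, and $\alpha\in[1,a)$. It is PPAD-hard to compute an $\alpha$-stable fractional clustering $x$ with $x(C)\le n/q+n^{1-\gamma}$ on each of the following classes:
\begin{enumerate}
    \item instances in which every agent--center distance belongs to $\{1,a,a^2,a^3\}$;
    \item instances with $N\subseteq C$, provided that $a^3\le2$.
\end{enumerate}
This holds with $q=4$ and $n=4k$, where $q$ is both the Hare and the Droop quota for $k$ centers.

Consequently, computing a point of the fractional $\alpha$-core is PPAD-complete for every $\alpha\in[1,3^{1/3})$. Under the restriction $N\subseteq C$, it is PPAD-complete for every $\alpha\in[1,2^{1/3})$.
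\end{theorem}

The proof has three steps. We first express a PPAD-hard problem using three arithmetic operations. We then build a block of agents and centers that carries out these operations, provided that no agent has much more than one unit of mass nearby. Finally, we add centers that force almost every agent to have at least one unit nearby. This uses up the budget, so in some copy of the block no agent has much more.

\subsection{From Circuits to Arithmetic}

We reduce from \textsc{Pure-Circuit}. An instance consists of a set of nodes and a set of gates, and each node is an output of exactly one gate. The task is to give each node a value in $\{0,1,\bot\}$ so that all gates are satisfied. Each gate involves three distinct nodes and has one of two types.
\begin{itemize}
    \item A \textsf{NOR} gate has inputs $u,u'$ and output $v$. If both inputs are $0$, then $v$ must be $1$. If some input is $1$, then $v$ must be $0$.
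    \item A \textsf{PURIFY} gate has input $u$ and outputs $v,v'$. At least one output must lie in $\{0,1\}$. If the input lies in $\{0,1\}$, then both outputs must equal it.
\end{itemize}
\citet{DFHM22} prove that this problem is PPAD-complete.

We may assume that each node is an input of at most one gate. Indeed, if a node is used $t\ge2$ times, feed it into a binary tree of $t-1$ \textsf{PURIFY} gates and use the $t$ leaves in its place. If the node has a value in $\{0,1\}$, then all leaves have the same value. Every requirement above is either unconditional or triggered by input values in $\{0,1\}$. Hence a solution of the new instance restricts to a solution of the old one.

Consider the following operations on real numbers:
\[
\opnor(p,p')=1-\max(p,p'),\qquad \opneg(p)=1-p,\qquad \opamp(p)=(2p-1)^+ .
\]
Define $f=\opamp\circ\opneg\circ\opamp\circ\opneg$ and $g=\opneg\circ\opamp\circ\opneg\circ\opamp$. Since $\opneg(\opamp(\opneg(p)))=\min(1,2p)$, for all real $p$ we have
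\[
f(p)=\min\big(1,(4p-1)^+\big),\qquad g(p)=\min\big(1,(4p-2)^+\big).
\]

We turn the circuit into a \emph{network} of variables, starting with one variable per node. A \textsf{NOR} gate becomes $v=f(\opnor(u,u'))$. A \textsf{PURIFY} gate becomes $v=f(u)$ and $v'=g(u)$. We write each of these expressions as a chain of four or five operations, with a new variable for each intermediate result. Every variable is then defined by exactly one operation, and it is not an input of that operation.

\begin{lemma}\label{lem:decode}
Suppose that real values $x_v$ satisfy every operation of the network up to an additive error of $1/80$. Give node $v$ the value $0$ if $x_v\le1/4$, the value $1$ if $x_v\ge3/4$, and the value $\bot$ otherwise. This is a solution of the \textsc{Pure-Circuit} instance.
\end{lemma}
\begin{proof}
The operation $\opneg$ is $1$-Lipschitz and $\opamp$ is $2$-Lipschitz. A chain has at most five operations, exactly two of them are $\opamp$, and $\opnor$ can only come first. Hence the output of a chain differs from the exact value of its expression by at most $5\cdot4/80=1/4$. If the exact value is $0$ or $1$, the output node therefore receives that value.

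Consider a \textsf{NOR} gate. If $x_u,x_{u'}\le1/4$, then $\opnor(x_u,x_{u'})\ge3/4$, where $f$ equals $1$. If $\max(x_u,x_{u'})\ge3/4$, then $\opnor(x_u,x_{u'})\le1/4$, where $f$ equals $0$.

Consider a \textsf{PURIFY} gate. We have $f(x_u)=1$ if $x_u\ge1/2$ and $g(x_u)=0$ if $x_u\le1/2$, so some output lies in $\{0,1\}$. Both functions equal $0$ if $x_u\le1/4$, and both equal $1$ if $x_u\ge3/4$.
\end{proof}

\subsection{From Arithmetic to Agents}

We next build a \emph{block} of agents and centers. It has one center for each variable of the network, and two \emph{helper} centers for each $\opamp$ operation. Each agent $i$ has a set $\near(i)$ of \emph{near} centers and at most one \emph{middle} center. We call her a \emph{member} of all these centers. A \emph{link from $u$ to $v$} is an agent whose only near center is $u$ and whose middle center is $v$. The agents are as follows.
\begin{itemize}
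    \item For $v=\opneg(u)$, there is a link from $u$ to $v$.
    \item For $v=\opnor(u,u')$, there are links from $u$ to $v$ and from $u'$ to $v$.
    \item For $v=\opamp(u)$ with helpers $h,h'$, there are links from $u$ to $h$ and from $u$ to $h'$. There is also a \emph{sum agent}, whose near centers are $h,h'$ and whose middle center is $v$.
\end{itemize}

So far, every center has at most four members. A helper has two. An intermediate variable is the middle center of at most two agents and a near center of at most two. The variable of a circuit node is defined by $\opamp$ or $\opneg$, so it is the middle center of one agent. It feeds at most one gate, so it is a near center of at most three.

For each center $e$, we add \emph{padding agents} with $\near(i)=\{e\}$ and no middle center until $e$ has exactly four members. Note that if a variable $v$ belongs to $\near(i)$, then $\near(i)=\{v\}$.

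\begin{lemma}\label{lem:block}
Let $\eps\ge0$, and let $x$ be a nonnegative vector on the centers of the block with the following properties.
\begin{itemize}
    \item {\normalfont (Capacity)} For each agent, the centers of which she is a member have total mass at most $1+\eps$.
    \item {\normalfont (Support)} Each center $e$ has a member $i$ with $x(\near(i)\cup\{e\})\ge1-\eps$.
\end{itemize}
Then $x$ satisfies every operation of the network up to an additive error of $3\eps$.
\end{lemma}
\begin{proof}
Suppose that $v$ is defined by $\opneg$ or $\opnor$, and let $p$ be the largest mass of an input. Capacity at the links to $v$ gives $x_v+p\le1+\eps$. Support at $v$ gives either $x_v+x_u\ge1-\eps$ for an input $u$, or $x_v\ge1-\eps$. In both cases $x_v+p\ge1-\eps$. Hence $|x_v-(1-p)|\le\eps$.

Now suppose $v=\opamp(u)$, and let $s=x_h+x_{h'}$. In the same way, capacity at the sum agent and support at $v$ give
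\begin{equation}\label{eq:sum}
|x_v-(1-s)|\le\eps .
\end{equation}
Capacity at the two links gives $s\le2(1-x_u)+2\eps$. By \eqref{eq:sum}, $x_v\ge2x_u-1-3\eps$. Since $x_v\ge0$, we get $x_v\ge\opamp(x_u)-3\eps$.

For the reverse inequality, first suppose $s\ge1-\eps$. Then $x_v\le2\eps$ by \eqref{eq:sum}. Otherwise, neither the sum agent nor a padding agent can provide support for a helper. Both helpers are then supported by their links, so $s\ge2(1-x_u)-2\eps$. By \eqref{eq:sum}, $x_v\le2x_u-1+3\eps$. In both cases $x_v\le\opamp(x_u)+3\eps$.
\end{proof}

\subsection{From a Global Budget to Individual Capacities}

The support property will follow from stability. The capacity property has no counterpart in \Cref{def:frac}, and we must extract it from the budget.

\begin{proof}[Proof of \Cref{thm:hard}]
\emph{The instance.} Let $b$ be the number of agents in the block, and take $M=(1680\,b)^{\lceil1/\gamma\rceil}$ disjoint copies of it. Let $N$ be the set of all $n=Mb$ agents, and set $q=4$ and $k=n/4$. Since $k$ is an integer and $k\ge3$, the Hare and Droop quotas both equal $4$.

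For every set of four agents, from the same copy or from different copies, add a \emph{filler} center whose members are these four agents. Let $C_0$ consist of all block centers and all fillers. Every center in $C_0$ has exactly four members. For $i\in N$ and $y\in C_0$, set
\[
d(i,y)=\begin{cases}
1&\text{if $y$ is a near center of $i$,}\\
a&\text{if $y$ is the middle center of $i$,}\\
a^2&\text{if $y$ is a filler and $i$ is a member of it,}\\
a^3&\text{otherwise.}
\end{cases}
\]
Any two distinct agents are at distance $2$, and so are any two distinct centers of $C_0$. Every triangle has a side of length $2$, and its other two sides have lengths in $[1,3]$. Hence $d$ is a metric.

For the first class we take $C=C_0$, and by convention $x_i=0$ for $i\in N$. For the second class we take $C=C_0\cup N$. In both cases the instance has polynomial size. Let $x$ be $\alpha$-stable with $x(C)\le n/4+n^{1-\gamma}$.

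\emph{Removing the factor $\alpha$.} We claim that
\begin{equation}\label{eq:exact}
\text{every $y\in C_0$ has a member $i$ with } x\big(B(i,d(i,y))\big)\ge1 .
\end{equation}
By stability, one of the four members $i$ of $y$ has $R_i(x)\le\alpha\,d(i,y)<a\cdot d(i,y)\le a^3$. Every distance from $i$ to a center of $C$ that is less than $a^3$ belongs to $\{0,1,a,a^2\}$. For the second class, this uses $a^3\le2$. No such distance lies strictly between $d(i,y)$ and $a\cdot d(i,y)$. Thus $R_i(x)\le d(i,y)$, which proves \eqref{eq:exact}.

\emph{Finding a good copy.} Let $L_i=x(B(i,a^2))$. This is $x_i$ plus the total mass of the centers of which $i$ is a member. Therefore,
\[
\sum_{i\in N}L_i=4\,x(C_0)+x(N)=4\,x(C)-3\,x(N)\le n+4n^{1-\gamma}-3\,x(N).
\]
Applying \eqref{eq:exact} to the fillers shows that among any four agents, one has $L_i\ge1$. Thus at most three agents have $L_i<1$, and $\sum_i(1-L_i)^+\le3$. It follows that
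\[
\sum_{i\in N}\big((L_i-1)^++x_i\big)
=\sum_{i\in N}(L_i-1)+\sum_{i\in N}(1-L_i)^++x(N)
\le4n^{1-\gamma}+3\le7n^{1-\gamma}.
\]
All terms on the left are nonnegative. The agents of some copy therefore contribute at most
\[
\frac{7n^{1-\gamma}}{M}=\frac{7\,b^{1-\gamma}}{M^{\gamma}}\le\frac{7b}{1680\,b}=\frac1{240}.
\]
Fix such a copy, which can be found in polynomial time, and let $\eps=1/240$.

\emph{Decoding.} Every agent of this copy has $L_i\le1+\eps$, which gives the capacity property. For a center $e$ of the copy and a member $i$ of $e$, the ball $B(i,d(i,e))$ consists of $\near(i)\cup\{e\}$ and possibly the center located at $i$. Since $x_i\le\eps$, statement \eqref{eq:exact} gives the support property. By \Cref{lem:block}, the masses in this copy satisfy every operation up to an error of $3\eps=1/80$. By \Cref{lem:decode}, they yield a solution of the \textsc{Pure-Circuit} instance.

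For the final assertions of the theorem, choose a rational $a$ strictly between $\alpha$ and $3^{1/3}$, or between $\alpha$ and $2^{1/3}$, respectively. Membership in PPAD follows from \Cref{thm:fixed}.
\end{proof}

When a panel is chosen from a population, the feasible centers are exactly the agents' locations. The slack in the budget lets us cover this case too.

\begin{corollary}\label{cor:NC}
For every $\alpha\in[1,2^{1/3})$, computing a point of the fractional $\alpha$-core under the Droop quota is PPAD-complete, even if $C$ is exactly the set of agents' locations.
\end{corollary}
\begin{proof}
Start with an instance of the second class in \Cref{thm:hard}, with $\gamma=1$, and let $m=|C|$. Replace each agent by $m$ agents at the same location, and place one new agent at each center of $C_0$. The number of agents is now $n'=4km+|C_0|<4m(k+1)$. Hence the Droop quota $q'$ for $k$ centers is at most $4m$.

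Let $x$ be in the fractional $\alpha$-core of the new instance. Any four original agents correspond to $4m\ge q'$ new ones, so $x$ is $\alpha$-stable in the original instance. Moreover, $x(C)\le n'/q'<k+1=n/4+1$. Thus $x$ solves the problem of \Cref{thm:hard}. Membership again follows from \Cref{thm:fixed}.
\end{proof}

\section{Computation}\label{sec:computation}

Our reduction relies on two features: four distance values and a nearly tight budget. We show that the problem becomes tractable with one value fewer, or with twice the budget.

\subsection{Three Distance Values}

The following algorithm does not use the triangle inequality, so it applies to any table of nonnegative numbers $d(i,y)$.

\begin{theorem}\label{thm:three}
If each agent has at most three distinct distances to the centers, then a point of the fractional core can be computed in polynomial time.
\end{theorem}
\begin{proof}
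Let $D_i=\max_{y\in C}d(i,y)$, and call $y$ \emph{acceptable} to $i$ if $d(i,y)<D_i$. An acceptable center is a \emph{first choice} of $i$ if no center is closer to her, and a \emph{second choice} otherwise. By assumption, if $y$ is a second choice of $i$, then $B(i,d(i,y))$ contains all centers acceptable to her.

A \emph{claim} is a pair $(S,y)$ such that $|S|=q$ and $y$ is acceptable to every agent in $S$. It is \emph{settled} by $x$ if $x(B(i,d(i,y)))\ge1$ for some $i\in S$. Adding mass keeps a claim settled. If $x(C)\ge1$, then $R_i(x)\le D_i$ for all $i$, so any violation of stability is an unsettled claim. Since $n/q\ge1$, we can always raise the total mass to $1$ at the end. It therefore suffices to settle all claims using mass at most $n/q$.

For $A\subseteq N$, say that a claim $(S,y)$ is \emph{inside} $A$ if $S\subseteq A$, and define
\[
\tau(A)=\min\big\{w(A): w\in\R_{\ge0}^A,\ w(S)\ge1\text{ for every claim $(S,y)$ inside $A$}\big\}.
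\]
Uniform weights $1/q$ show that $\tau(N)\le n/q$. Start with $A=N$ and $x=0$. We maintain two invariants: every claim that is not inside $A$ is settled, and $x(C)+\tau(A)\le n/q$. In each round, compute an optimal $w$ for $\tau(A)$.

\emph{Case 1: there is a claim $(S,y)$ inside $A$ such that $y$ is a first choice of every agent in $P=\{i\in S:w_i>0\}$.} Add one unit of mass to $y$ and remove $P$ from $A$. Each agent in $P$ now has a full unit at her smallest distance, so every claim that contains her is settled. The restriction of $w$ remains feasible for the smaller set, and $w(P)=w(S)\ge1$. Thus $\tau(A)$ drops by at least $1$, and both invariants are preserved. Since $P\ne\emptyset$, this case occurs at most $n$ times.

\emph{Case 2: there is no such claim.} Compute an optimal solution $\lambda$ of the dual program. It assigns nonnegative weights of total $\tau(A)$ to the claims inside $A$. By complementary slackness, the claims containing an agent $i$ with $w_i>0$ have total weight exactly $1$. Add $\lambda_{(S,y)}$ to $x_y$ for every claim $(S,y)$ inside $A$, and stop. The total mass is at most $n/q$, and every agent with $w_i>0$ has at least one unit on her acceptable centers. Since Case~1 does not apply, every claim $(S,y)$ inside $A$ contains such an agent for whom $y$ is a second choice. She settles the claim.

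It remains to check the running time. The program for $\tau(A)$ has an efficient separation oracle: for each $y$, examine the $q$ lightest agents of $A$ who find $y$ acceptable, if there are that many. The ellipsoid method therefore finds in polynomial time an optimal primal solution, together with an optimal dual solution of polynomial support~\cite{GLS88}. To test for Case~1, count for each $y$ the agents of $A$ who find $y$ acceptable and who either have weight zero or have $y$ as a first choice. Case~1 applies exactly when some count reaches $q$.
\end{proof}

Rounding distances into three classes gives an approximation that matches \Cref{thm:hard}.

\begin{corollary}\label{cor:threshold}
Fix $\Delta\in(1,3]$ and a rational $\alpha\ge1$, and consider instances in which all agent--center distances lie in $[1,\Delta]$. A point of the fractional $\alpha$-core can be computed in polynomial time if $\alpha\ge\Delta^{1/3}$. The problem is PPAD-complete if $\alpha<\Delta^{1/3}$.
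\end{corollary}
\begin{proof}
If $\alpha<\Delta^{1/3}$, apply \Cref{thm:fixed,thm:hard} with a rational $a\in(\alpha,\Delta^{1/3}]$.

Otherwise, let $d'(i,y)$ be the smallest element of $\{\alpha,\alpha^2,\alpha^3\}$ that is at least $d(i,y)$. Then $d\le d'\le\alpha d$. Compute $x$ by applying \Cref{thm:three} to $d'$, and let $R'_i(x)$ be the losses with respect to $d'$. We have $R_i(x)\le R'_i(x)$. Hence $\alpha\,d(i,y)<R_i(x)$ implies $d'(i,y)<R'_i(x)$. For each $y$, the latter holds for fewer than $q$ agents.
\end{proof}

\subsection{Twice the Budget}

Stability is a nonconvex constraint, since it counts the agents whose ball has mass below $1$. We replace this count by a convex upper bound. To show that the resulting program is feasible, we answer a distribution over challengers with a multiple of the same distribution, an idea due to \citet{CJMW20}.

\begin{theorem}\label{thm:lp}
In every instance, a stable fractional clustering $x$ with $x(C)\le2n/q$ can be computed in polynomial time.
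\end{theorem}
\begin{proof}
Let $K=2n/q$. For $y\in C$, define the convex function
\[
\Phi_y(x)=\sum_{i\in N}\Big(2-x\big(B(i,d(i,y))\big)\Big)^+ .
\]
An agent with $d(i,y)<R_i(x)$ contributes more than $1$ to this sum. Hence $x$ is stable if $\Phi_y(x)\le q$ for all $y$. With one auxiliary variable for each pair $(i,y)$, these constraints, $x\ge0$, and $x(C)\le K$ form a linear program of polynomial size. We only need to show that it is feasible.

The expression $\sum_yz_y\Phi_y(x)$ is continuous, convex in $x$, and linear in $z$. By the minimax theorem~\cite{Sion58}, it suffices to find, for every probability distribution $z$ on $C$, a vector $x\ge0$ with $x(C)\le K$ and $\sum_yz_y\Phi_y(x)\le q$.

Take $x=Kz$ and fix an agent $i$. List the centers as $y_1\succ_i\cdots\succ_i y_m$, and let $u_j=z_{y_1}+\cdots+z_{y_j}$, with $u_0=0$. The ball $B(i,d(i,y_j))$ has mass at least $Ku_j$ under $x$. Since $(2-Ku)^+$ is nonincreasing in $u$, the contribution of agent $i$ to $\sum_yz_y\Phi_y(x)$ is at most
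\[
\sum_{j=1}^m(u_j-u_{j-1})\,(2-Ku_j)^+\le\int_0^\infty(2-Ku)^+\,\mathrm{d}u=\frac2K=\frac qn .
\]
Summing over the $n$ agents completes the proof.
\end{proof}

\begin{corollary}\label{cor:integral}
If $N\subseteq C$, a set of at most $2n/q$ centers in the $2$-core can be computed in polynomial time. In particular, $2k$ centers suffice for the Hare quota $\lceil n/k\rceil$. For $k\ge2$, $k$ centers suffice for the quota $\lfloor2n/(k+1)\rfloor+1$.
\end{corollary}
\begin{proof}
Apply \Cref{prop:round} to the output of \Cref{thm:lp}. The two quotas satisfy $2n/q\le2k$ and $2n/q<k+1$, respectively.
\end{proof}

\section{Discussion}

Our results settle the complexity of the exact fractional core, and they suggest several further questions. Can an integral clustering in the $2$-core be found in polynomial time when $N\subseteq C$? Our hard instances shed no light on this, because their nonzero distances differ by a factor of at most $2$. What is the approximation threshold of the fractional core when distances are unrestricted? For $N\subseteq C$, it lies between $2^{1/3}$ and $2$. Indeed, placing mass $1/q$ on every agent is $2$-stable, since among any $q$ agents, the one farthest from $y$ has all of them within twice her distance to $y$. Finally, how much additional budget is needed? An additive $n^{1-\gamma}$ is too little and a factor of $2$ is enough, which leaves open a factor of $1+\eps$.

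\appendix
\section*{\Large \centering Appendix}

\section{Detailed Significance and Implications}\label{app:significance}

\paragraph{The core in clustering.} \citet{CFLM19} prove that the $(1+\sqrt2)$-core is always nonempty and that no factor below $2$ can be guaranteed. \citet{MS20} obtain better guarantees for Euclidean spaces and trees. For general metrics and arbitrary centers, \citet{CDO26a} raise the lower bound to $2.1508$. The work closest to ours is that of \citet{CDO26b}. The fractional core, its nonemptiness, and the rounding in \Cref{prop:round} are due to them. Their existence proof applies Scarf's theorem to a game with exponentially many coalitions. \Cref{thm:fixed} reaches the same conclusion through a map of polynomial size, which is what membership in PPAD requires.

\paragraph{Fractional stability problems.} \citet{AF03} derive the existence of stable fractional hypergraph matchings from Scarf's lemma, and \citet{KPRST13} prove that finding one is PPAD-complete. The capacity and support properties in \Cref{lem:block} are approximate versions of the two conditions that define such a matching, and simulating arithmetic by preferences follows that line of work. The step specific to clustering is the use of filler centers, which recovers individual capacities from one budget. Our gadgets use only two preference levels per agent. Together with the fillers, this is what makes the hardness factor meet the algorithm of \Cref{thm:three}.

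\paragraph{Stable committees and lotteries.} For $\alpha=1$, the core depends only on how agents rank the centers, and it is the local stability notion of \citet{AEFLS17}. \citet{CJMW20} use a minimax argument to construct lotteries over committees that are stable in expectation. \citet{CLRVW25} combine minimax with a convex function of a candidate's rank under a lottery. \Cref{thm:lp} adapts these ideas to the fractional core, where an agent counts as satisfied only if she has a full unit of mass within the relevant distance.

\end{document}
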